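# Linear hyperplanes with rigid coefficients or arbitrary constant terms

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a field, $E=k[X_1,\dots,X_m]$, $\alpha\in E\setminus k$ and $F\in E[Z,T]$. Put
$$H=\alpha Y-F,\qquad A=E[Y,Z,T]/(H).$$
We write $R^{[n]}$ for a polynomial ring in $n$ variables over $R$, and consider the statements

- **(i)** $E[Y,Z,T]=E[H]^{[2]}$;
- **(ii)** $E[Y,Z,T]=k[H]^{[m+2]}$;
- **(iii)** $A=E^{[2]}$;
- **(iv)** $A=k^{[m+2]}$.

Clearly (i) implies (ii) and (iii), and each of these implies (iv). The implication (iv)⇒(ii) is an instance of the Abhyankar–Sathaye problem. That problem has classical counterexamples in positive characteristic, and counterexamples over $\mathbb C$ in four or more variables were recently given in [OA].

For $m\ge2$, earlier equivalence theorems assume

> **(C)** $F=f+h$, where $f\in k[Z,T]$ and every prime factor of $\alpha$ divides $h$.

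Under (C) there is a fifth statement:

- **(v)** $f$ is a coordinate of $k[Z,T]$.

### Known results

Ghosh and Gupta [GG, Theorem B] proved that (i)–(v) are equivalent under (C) when $\alpha=X_1^{r_1}\cdots X_m^{r_m}$ with all $r_i\ge2$. The strongest extensions I know are due to Ghosh, Gupta and Pal [GGP1, Theorems D and B]. They prove the equivalence under (C) in two cases.

1. The field is arbitrary and $\alpha$ is *$\mathbf r$-divisible* with all $r_i\ge2$, in coordinates $X_i-\lambda_i$ with $\lambda_i$ separable over $k$. In these coordinates the lexicographically lowest monomial of $\alpha$ has exponent $\mathbf r$. In particular, $\alpha$ must have a multiple linear factor.
2. The characteristic is zero, except when all prime factors $p$ of $\alpha$ are multiple, define smooth pairwise disjoint hypersurfaces, and satisfy $p^2\nmid h$.

Without (C), the equivalence of (i)–(iv) is known for $m=1$, in characteristic zero or when $\alpha$ has no simple root [KVZ, G1, GGP2].

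### New results

By an *action* on an affine domain $R$ we always mean a **nontrivial** $\mathbb G_a$-action, written as an exponential map $\varphi:R\to R[U]$. Put $\deg_\varphi b=\deg_U\varphi(b)$. Call a nonzero $b\in R$ **$\mathbb G_a$-linear** if $\deg_\varphi b\le1$ for some action $\varphi$. We use two conditions on $\alpha$.

> **(R)** Over $\bar k$ we can write $\alpha=p^r\beta$ with $p$ prime, $r\ge2$ and $p\nmid\beta$, so that $\beta$ is not $\mathbb G_a$-linear in $\bar k[X_1,\dots,X_m]/(p)$.

> **(S)** Some prime factor of $\alpha$ in $E$ remains squarefree over $\bar k$.

Condition (S) is automatic if $k$ is perfect.

**Theorem 1.** *Let $k$ and $m$ be arbitrary, and assume (C) and (S).*

*(a) Statements (i), (ii) and (v) are equivalent.*

*(b) If (R) holds, then (i)–(v) are equivalent.*

Part (a) answers [GGP1, Question 3(iii)] under (C) for every $\alpha$ over a perfect field. Part (b) replaces $\mathbf r$-divisibility by a weaker, coordinate-free condition on one component of $\{\alpha=0\}$.

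**Corollary 2.** *Condition (R) holds in each of the following cases, read over $\bar k$.*

1. *$\alpha$ is $\mathbf r$-divisible with all $r_i\ge2$.*
2. *$\alpha$ is any nonzero multiple of $p^2$, where $p$ is prime and $\{p=0\}$ admits no action. For example, one can take $p=X_1\cdots X_m-1$, or any $p$ defining a non-uniruled hypersurface.*
3. *$m=2$, and for some multiple prime factor $p$, the curve $\{p=0\}$ is not isomorphic to $\mathbb A^1$, or is an affine line on which $\beta$ has degree at least $2$.*

*Moreover, let $m=2$, let $k$ be algebraically closed of characteristic zero, and assume (C). Then (i)–(v) are equivalent unless $\alpha$ is a polynomial without simple roots in one coordinate of $E$.*

The separability of the $\lambda_i$ implies (S), so Theorem 1 contains [GG, Theorem B] and [GGP1, Theorem D]. The coefficients $(X_1X_2-1)^2$, $(X_1^2-X_2^3)^2$ and $X_1^2X_2(X_2-1)$ are new in positive characteristic. The first is new in characteristic zero as well.

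If $f$ is a line but not a coordinate, then $A^{[1]}=k^{[m+3]}$ by [G2, Proposition 3.6]. So in positive characteristic every $\alpha$ satisfying (R) and (S) gives counterexamples to Zariski cancellation.

The second theorem keeps the monomial coefficient of [GG] and drops (C).

**Theorem 3.** *Let $k$ be algebraically closed and $\alpha=X_1^{r_1}\cdots X_m^{r_m}$ with all $r_i\ge2$. Let $F$ be arbitrary, and put $f=F(0,\dots,0,Z,T)$.*

*(a) If (iv) holds, then $f=a(Z_1)$ for some coordinate $Z_1$ of $k[Z,T]$ and some one-variable polynomial $a$.*

*(b) Let $m=2$ and $\operatorname{char}k=0$. Suppose that $f$ is not of the form $a(Z_1)$ with $\deg a\ne1$. Then (i)–(iv) are equivalent to each other and to*

- **(v′)** *$E[Z,T]=E[Z',T']$ for some $Z',T'$ with $F\equiv Z'\pmod{X_1X_2}$.*

*(c) The restrictions on $f$ and $m$ in (b) are necessary. For $m\ge2$ and every excluded $f$, some $F$ satisfies (ii) but not (iii). For $m\ge3$ this also happens with $f=Z$.*

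Thus in (b), condition (C) becomes a conclusion, after a change of coordinates over $E$.

**Limits.** Theorem 1(b) needs some hypothesis on $\alpha$: it fails for $\alpha=X_1^2$ and $m=2$ in positive characteristic, by Asanuma's examples [As]. I do not decide whether the cylinder over the Russell cubic is $\mathbb A^4_{\mathbb C}$ (see [Po]). Nor do I decide whether $XY=f(Z,T)$ defines $\mathbb A^3$ when $f$ is a line but not a coordinate. Both cases lie outside (R).

We use the following consequence of the Russell–Sathaye criterion [RS], proved in [GGP1, §2].

> **(†)** Let $R$ be a UFD and $0\ne a\in R$. If $g\in R[Z,T]$ is congruent to $Z$ modulo every prime factor of $a$, then $R[Y,Z,T]=R[aY-g]^{[2]}$.

It gives (v)⇒(i) and (v′)⇒(i). "AMS" refers to the Abhyankar–Moh–Suzuki theorem: in characteristic zero, $k[Z,T]/(f)=k^{[1]}$ implies that $f$ is a coordinate.

## 2. An obstruction from one multiple factor

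We use standard facts about an action $\varphi$ on an affine domain $B$; see [Cr]. The function $\deg_\varphi$ is additive on products. The invariant ring $B^\varphi$ is factorially closed and algebraically closed in $B$, and has transcendence degree $\dim B-1$. If $\sigma$ has minimal positive $\varphi$-degree, then the leading coefficient $c$ of $\varphi(\sigma)$ is invariant and $B[1/c]=B^\varphi[1/c][\sigma]$. Such a $\sigma$ is called a *local slice*.

Let $d=-v$, where $v$ is an integer-valued valuation of $\operatorname{Frac}B$ that is trivial on $k$. Choose nonzero generators $b_i$ of $B$ and integer weights $e_i\ge d(b_i)$. Let $B_n$ be the span of the monomials of weight at most $n$. Suppose that a graded ring $G$ surjects onto $\bigoplus B_n/B_{n-1}$ and that the composite $G\to\operatorname{gr}_d\operatorname{Frac}B$ is injective. Then every element of $B_n\setminus B_{n-1}$ has degree $n$. Hence $B_n=\{d\le n\}$ and $\operatorname{gr}_dB=G$. In this situation we say that $B$ *degenerates to* $G$, and we write $\bar b$ for the leading form of $b$.

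**Lemma 4** (homogenization [DHM, Cr]). *If $B$ degenerates to $G$, every action $\varphi$ on $B$ induces a homogeneous action $\bar\varphi$ on $G$ with $\deg_{\bar\varphi}\bar b\le\deg_\varphi b$ for all $b\neq0$.*

*Proof.* Write $\varphi=\sum_j\varphi_jU^j$ and give $U$ the degree
$$-\max_{i,\ j\ge1}\frac{d(\varphi_jb_i)-d(b_i)}{j}.$$
Then $\varphi$ does not raise the degree of any monomial in the $b_i$, so it is a filtered map. Its associated graded map is an exponential map. It is nontrivial because the maximum is attained. The inequality is immediate. ∎

Here *homogeneous* means graded for a suitable rational degree of $U$. A homogeneous action has a graded invariant ring and a homogeneous local slice.

The next lemma holds in every characteristic, including those dividing $r$. In characteristic zero it is close to the results of [FM] on rings with roots adjoined.

**Lemma 5.** *Let $C$ be an affine domain, $0\ne w\in C$ and $r\ge2$. Grade*
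$$G=C[\pi,y^{\pm1}]/(\pi^ry-w)$$
*by $\deg C=0$, $\deg\pi=-1$, $\deg y=r$. If $G$ has a homogeneous action, then $w$ is $\mathbb G_a$-linear in $C$.*

*Proof.* Every homogeneous element of $G$ is $c\pi^iy^j$ with $c\in C$ and $0\le i<r$. In particular $G_0=C$, and $G$ embeds in $C[1/w][\pi^{\pm1}]$.

Let $N$ be the invariant ring, $N_0=N\cap C$ and $K=\operatorname{Frac}N_0$. Let a prime denote localization at $N_0\setminus\{0\}$. The unit $y$ is invariant. If $0\neq c\pi^iy^j\in N$, then $c\in N_0$; if also $i>0$, then $\pi\in N$ and $w\in N_0$. So every nonzero homogeneous invariant is a unit of $N'$. Therefore $G'=N'[\sigma]$ for a homogeneous local slice $\sigma$.

If $\pi\in N$, then $N'=K[\pi^{\pm1}]$. Rescale $\sigma$ to have degree zero. Then $C'=K[\sigma]$ and $w\in K$.

If $\pi\notin N$, then $N'=K[y^{\pm1}]$. Since $G'$ has an element of degree $-1$ and $r\geq2$, the degree of $\sigma$ is not divisible by $r$. Hence $\pi\mid\sigma$. As $\pi\notin N'$, the quotient $\sigma/\pi$ lies in $N'$, so it is a unit. Thus $G'=K[y^{\pm1}][\pi]$ and $C'=K[w]$.

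In both cases $C'=K[\tau]$ with $\tau\in C$ and $\deg_\tau w\le1$. Choose $0\ne c\in N_0$ that multiplies a finite set of generators of $C$ into $N_0[\tau]$. The $K$-linear action $\tau\mapsto\tau+cU$ restricts to $C$ and has the required property. ∎

Let $R$ be a domain and $0\ne\beta\in R$. Suppose that the coefficients of $g\in R[z,t]$ generate the unit ideal of $R/(\beta)$. Then $g$ is a nonzerodivisor modulo $\beta$, and so
$$R[z,t,w]/(\beta w-g)\hookrightarrow R[1/\beta][z,t].\tag{1}$$

**Proposition 6.** *Let $\alpha=p^r\beta$ with $p$ prime, $r\ge2$ and $p\nmid\beta F$. Put $R=E/(p)$, and suppose that*
$$C=R[z,t,w]/(\beta w-F)$$
*is a domain. If $A=k^{[m+2]}$, then $w$ is $\mathbb G_a$-linear in $C$.*

*Proof.* Take $d=-v_p$ on $\operatorname{Frac}A=\operatorname{Frac}E[z,t]$. Give the generators $x_i,z,t$ weight $0$, the extra generator $p$ weight $-1$, and $y$ weight $r$. Writing $\pi$ for the class of $p$, we get a surjection from
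$$G=R[z,t,\pi,y]/(\pi^r\beta y-F)=C[\pi,y]/(\pi^ry-w)$$
onto the graded ring of the weight filtration. Each graded piece of $G$ is generated over $C$ by one monomial, so $G$ embeds in $(\operatorname{Frac}C)[\pi^{\pm1}]=\operatorname{gr}_d\operatorname{Frac}A$. Thus $A$ degenerates to $G$.

Since $d(y)>0$, some coordinate $u$ of the polynomial ring $A$ has $d(u)>0$. Translation in another coordinate fixes $u$. By Lemma 4, a homogeneous action on $G$ fixes $\bar u$. Every homogeneous element of positive degree is divisible by $y$, so this action fixes $y$. Invert $y$ and apply Lemma 5. ∎

## 3. Transferring the obstruction to the coefficient

The arguments of [G2, GG] use the torus actions supplied by a monomial coefficient. We degenerate $f$ instead, which leaves the pair $(R,\beta)$ intact.

**Lemma 7.** *Let $k$ be algebraically closed and $R$ an affine domain. Let $\rho=z^a-t^b$ with $a,b\ge2$ coprime, and put $R'=R[z,t]/(\rho)$.*

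1. *If $\beta\in R$ is $\mathbb G_a$-linear in $R'$, then it is $\mathbb G_a$-linear in $R$.*
2. *If $\rho$ is $\mathbb G_a$-linear in $R[z,t]$, then $R$ admits an action.*

*Proof.* (1) The divisor $\{z=t=0\}$ is an irreducible component of the singular locus of $\operatorname{Spec}R'$, so any action preserves it. The functions $z$ and $t$ have no zeros on orbits outside this divisor. Hence they are constant on those orbits, and so invariant. Now specialize $(z,t)$ to a general point of the curve $\rho=0$.

(2) Suppose that $\deg_\varphi\rho=1$. Put $u=\varphi(z)$ and $v=\varphi(t)$, viewed as polynomials in $U$ over $\operatorname{Frac}R[z,t]$. Since $u^a-v^b$ has degree one, $u$ and $v$ are coprime, and $a\deg u=b\deg v=:N>0$. The derivative of $u^a-v^b$ is nonzero, so the Mason–Stothers inequality applies in any characteristic. It gives $N\le N/a+N/b$, which is false.

Thus $\rho$ is invariant. The $\rho$-adic valuation degenerates $R[z,t]$ to $R'[\pi]$, where $\pi=\bar\rho$, and the induced action fixes $\pi$. Specializing $\pi$ to a general scalar gives an action on $R'$. Apply (1) with $\beta=1$. ∎

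**Lemma 8.** *Let $k$ be any field. Let $f\in k[Z,T]$ be irreducible and not a coordinate, and suppose that $k[Z,T]/(f)$ has normalization $k[s]$. After a change of coordinates over $k$, the leading form of $f$ for the weights $(b,a)$ is*
$$c(Z^a-\lambda T^b)^n,\qquad c,\lambda\in k^*,$$
*with $a,b\ge2$ coprime and $n\ge1$. If $k[Z,T]/(f)$ is normal, then $n\ge2$. In any case, $f$ is not a coordinate over $\bar k$.*

*Proof.* Choose coordinates minimizing $\deg z(s)+\deg t(s)$. Neither $z(s)$ nor $t(s)$ is constant, as $f$ is not a coordinate. Write their degrees as $bn$ and $an$ with $\gcd(a,b)=1$. If $a=1$ or $b=1$, a triangular change lowers the sum. So $a,b\ge2$.

The parametrization is birational, so $f$ is a scalar multiple of $\operatorname{Res}_s(z(s)-Z,\,t(s)-T)$. By weighted homogeneity of the resultant, its leading form is obtained by replacing $z(s)$ and $t(s)$ with their leading terms. This gives the stated form.

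If $n=1$, the monomials $z^it^j$ with $i<a$ form a basis of $k[Z,T]/(f)$. Their $s$-degrees $bi+aj$ are distinct and never equal $1$. So the ring does not contain $s$.

Finally, a coordinate is invariant under some action. If $f$ were a coordinate over $\bar k$, Lemma 4 would make $Z^a-\lambda T^b$ invariant under an action. This contradicts Lemma 7(2) with $R=\bar k$. ∎

**Proposition 9.** *Let $k$ be algebraically closed, $f$ as in Lemma 8, $R$ an affine domain and $0\ne\beta\in R$. Assume that $\{f=0\}$ is smooth or that $\beta$ is a unit. If $w$ is $\mathbb G_a$-linear in $C=R[z,t,w]/(\beta w-f)$, then $\beta$ is $\mathbb G_a$-linear in $R$.*

*Proof.* By Lemma 8 and rescaling, we may assume that the leading form of $f$ is $\rho^n$, where $\rho=z^a-t^b$. Give $R,z,t,w$ the weights $0,b,a,abn$. By (1), $C$ degenerates to
$$C_1=R[z,t,w]/(\beta w-\rho^n).$$
So $w$ is $\mathbb G_a$-linear in $C_1$.

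If $n=1$, the curve is singular, so $\beta$ is a unit. Units are invariant under every action. Hence $\rho=\beta w$ is $\mathbb G_a$-linear in $C_1=R[z,t]$. By Lemma 7(2), $R$ has an action, and it fixes $\beta$.

Let $n\ge2$. Use the $\rho$-adic valuation, giving $R,z,t$ weight $0$, $\rho$ weight $-1$ and $w$ weight $-n$. Then $C_1$ degenerates to
$$C_2=R'[\pi,w]/(\beta w-\pi^n).$$
Indeed, $C_2$ has the $R'$-basis $\pi^iw^j$ ($0\le i<n$, $j\geq0$), whose members have distinct degrees, so it embeds in $(\operatorname{Frac}R')[\pi^{\pm1}]$. We obtain a homogeneous action $\varphi$ on $C_2$ with $\deg_\varphi w\le1$.

Suppose that $w$ is not invariant. Then neither is $\pi$, since $w\mid\pi^n$. Every homogeneous element of nonzero degree is divisible by $\pi$ or $w$, so $C_2^\varphi\subseteq R'$. Equality follows from transcendence degree and algebraic closedness. Thus $\beta$ is invariant, and $\deg_\varphi w=n\deg_\varphi\pi\ge2$, a contradiction.

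So $w$ is invariant. With $y=1/w$, the action extends to
$$C_2[1/w]=R'[\pi,y^{\pm1}]/(\pi^ny-\beta).$$
By Lemma 5, $\beta$ is $\mathbb G_a$-linear in $R'$. Lemma 7(1) finishes the proof. ∎

## 4. Proofs of Theorem 1 and Corollary 2

The next lemma is related to [GGP1, Theorem A], where the curve is assumed to be regular.

**Lemma 10.** *Let $k$ be algebraically closed, and assume (C) and (iv). Then $f$ is irreducible and $\Gamma=\{f=0\}$ has normalization $\mathbb A^1$. If $\Gamma$ is singular, the irreducible components of $V=\{\alpha=0\}$ are pairwise disjoint.*

*Proof.* We use the virtual Poincaré polynomial $\mathsf P(\cdot)\in\mathbb Z[\tau]$; see [Ni, §8]. It is additive and multiplicative, and gives the Betti numbers of smooth projective varieties. Its degree is twice the dimension, and its leading coefficient counts the top-dimensional components.

The variety $\operatorname{Spec}A$ is partitioned into $(\mathbb A^m\setminus V)\times\mathbb A^2$ and $V\times\Gamma\times\mathbb A^1$. So (iv) gives $\mathsf P(V)(\mathsf P(\Gamma)-\tau^2)=0$, whence $\mathsf P(\Gamma)=\tau^2$. Thus $\Gamma$ is an irreducible curve. If it has geometric genus $g$, $N\ge1$ places at infinity and $b_x$ branches at $x$, then
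$$\mathsf P(\Gamma)=\tau^2+2g\tau+1-N-\sum_x(b_x-1).$$
Hence $g=0$ and $N=1$.

Let $p$ be a prime factor of $\alpha$. Its zero set in $\operatorname{Spec}A$ is irreducible, so $p=cp_0^e$ with $c\in k^*$ and $p_0$ prime in the UFD $A$. The element $p_0$ is a unit of $A[1/\alpha]=E[1/\alpha][z,t]$. It is therefore a scalar times a Laurent monomial in the prime factors of $\alpha$, which forces $e=1$. So $A/pA=(E/p)[Y,Z,T]/(f)$ is a domain, and $f$ is irreducible.

If $p,p'$ are distinct prime factors of $\alpha$, then $H\equiv-f\pmod{pp'}$. A common zero of $p$ and $p'$, together with a singular point of $\Gamma$, would give a singular point of $\operatorname{Spec}A$. ∎

**Lemma 11.** *Let $k$ be any field, and assume (C), (S) and (iv). If $O=k[Z,T]/(f)$ is regular, then $O=k^{[1]}$.*

*Proof.* A form of $\mathbb A^1$ that becomes trivial over a separable extension is trivial [Du]. So we may assume that $k$ is separably closed. Take $p$ as in (S) and put $L=\operatorname{Frac}(E/p)$. This is a separable extension of $k$, so it suffices to show that $O_L=O\otimes_kL$ is $L^{[1]}$. By separability and Lemma 10, $O_L$ is a Dedekind domain.

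We use the localization argument of [G1, GG] for the $G$-theory of coherent modules. The map $E\to A$ is flat, because $H$ is nonzero on every fibre over $\operatorname{Spec}E$. By homotopy invariance, the maps $G_i(E)\to G_i(A)$ and $G_i(E[1/\alpha])\to G_i(A[1/\alpha])$ are isomorphisms. By the localization sequence and the five lemma, so is $G_0(E/\alpha)\to G_0(A/\alpha)$.

Localizing at the prime $(p)$ of $E$ and applying dévissage gives a surjection
$$G_0(E/\alpha)\longrightarrow G_0\big((A/\alpha)_{(p)}\big)=G_0(O_L[Y])=\mathbb Z\oplus\operatorname{Pic}O_L.$$
It factors through $G_0(E_{(p)}/\alpha)=\mathbb Z\cdot[L]$, and $[L]$ maps to $[O_L[Y]]$. Hence $\operatorname{Pic}O_L=0$.

The geometrically integral curve $\{f=0\}$ has a point over the separably closed field $k$. Let $u\in O_L$ generate its ideal. By Lemma 10, the regular projective model of $O_L$ has only one point at infinity, and $u$ must have a pole there. So the zero divisor of $u$ has degree one. Hence $\operatorname{Frac}O_L=L(u)$ and $O_L=L[u]$. ∎

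**Proof of Theorem 1(a).** By (†), only (ii)⇒(v) remains. By Lemma 10, $f$ is nonconstant. Let $K=k(\lambda)$ with $\lambda$ transcendental. Then $H+\lambda$ is a coordinate over $K$, and it satisfies (C) and (S) with $f-\lambda$ in place of $f$. The ring
$$K[Z,T]/(f-\lambda)=k[Z,T]\otimes_{k[f]}k(f)$$
is a localization of $k[Z,T]$, so it is regular. By Lemma 11 it is $k(f)^{[1]}$. A polynomial in two variables whose generic fibre is an affine line is a coordinate [RS, Theorem 2.4.2]. ∎

**Proof of Theorem 1(b).** We must prove (iv)⇒(v). First work over $\bar k$. Take $p,\beta$ as in (R), and put $R=\bar k[X_1,\dots,X_m]/(p)$. By (1) and Proposition 6, $w$ is $\mathbb G_a$-linear in $R[z,t,w]/(\beta w-f)$.

By Lemma 10, either $\{f=0\}$ is smooth or $\beta$ is a unit of $R$. If $f$ were not a coordinate over $\bar k$, Proposition 9 would contradict (R). So $f$ is a coordinate over $\bar k$.

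In particular $k[Z,T]/(f)$ is regular, so it is $k^{[1]}$ by Lemma 11. The last assertion of Lemma 8 now shows that $f$ is a coordinate over $k$. ∎

*Remark.* Condition (S) cannot be omitted. In characteristic $2$, take a nonsquare $\lambda\in k$, and put $\alpha=(X_1^2-\lambda)^2$ and $F=f=Z^2+\lambda T^2+T$. Modulo $X_1^2-\lambda$, $f$ equals the $E$-coordinate $(Z+X_1T)^2+T$, so (i) holds by (†). But $f$ is not a coordinate over $k$, since its leading form has no linear factor.

**Proof of Corollary 2.** In case 1, take $p=X_1$. For suitable integer weights, the leading form of $\beta(0,X_2,\dots,X_m)$ is $X_2^{r_2}\cdots X_m^{r_m}$. If this monomial had degree at most one under an action, every variable would be invariant. So Lemma 4 gives (R).

Case 2 is immediate. Case 3 holds because the only integral affine curve over $\bar k$ with an action is $\mathbb A^1$.

For the last assertion, suppose that (iv) holds and (v) fails. By Lemma 10 and AMS, $\{f=0\}$ is singular, so the components of $\{\alpha=0\}$ are disjoint. They are all multiple by [GGP1, Theorem B], and hence all affine lines by case 3. By AMS we may take one of them to be $X_1=0$. Then $X_1$ has no zero on the others, so it is constant on each. ∎

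## 5. Acyclic surfaces with a $\mathbb G_a$-linear equation

In this section $k=\mathbb C$. A *polynomial curve* is the image of a nonconstant morphism from $\mathbb A^1$ to an affine variety.

Call $(S,x)$ an *acyclic pair* if $S$ is an integral affine surface, $x\in\mathcal O(S)$, and
$$H_c^*(S,\mathbb Z)\cong H_c^*(\mathbb A^2,\mathbb Z),\qquad \mathcal O(S)/(x)=\mathbb C^{[1]}.$$
We do not assume that $S$ is normal. It is smooth along the line $\Lambda=\{x=0\}$, and its Borel–Moore homology vanishes outside degree $4$.

**Lemma 12.** *For an acyclic pair, $x:S\to\mathbb A^1$ is surjective and $\mathbb C(x)$ is algebraically closed in $\mathbb C(S)$. The fibres $S_\xi$ with $\xi\ne0$ are irreducible and generically reduced, and they all have the same Euler characteristic.*

*Proof.* Let $\tilde S$ be the normalization. The restriction $H^1(\tilde S,\mathbb Q)\to H^1(S_{\rm reg},\mathbb Q)$ is zero. Indeed, by cap product with the fundamental class, pushforward and Poincaré duality on $S_{\rm reg}$, it factors through $H_3^{BM}(S,\mathbb Q)=0$.

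Factor $x$ as $\tilde S\to B\to\mathbb A^1$, where $B$ is the normalization of $\mathbb A^1$ in the algebraic closure of $\mathbb C(x)$ in $\mathbb C(S)$. Let $B^\circ\subseteq B$ be the image of $\tilde S$. A dominant morphism of smooth varieties is injective on rational $H^1$, so $H^1(B^\circ,\mathbb Q)=0$. Thus $B^\circ=B\cong\mathbb A^1$. The divisor of $x$ on $\tilde S$ is reduced and irreducible, so $B\to\mathbb A^1$ has degree one. This proves the first assertion. In particular, the general fibre $\Phi$ is irreducible.

Since $R^0x_!\mathbb Q=0$, the Leray spectral sequence gives
$$H_c^0(\mathbb A^1,R^1x_!\mathbb Q)=H_c^1(S,\mathbb Q)=0.$$
So the constructible sheaf $R^1x_!\mathbb Q$ has no sections with finite support, and its stalks inject into a general stalk. Therefore $\chi(S_\xi)\ge\chi(\Phi)$, and equality forces $S_\xi$ to be irreducible. Equality holds for all $\xi\ne0$, because
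$$0=\chi(S\setminus\Lambda)=\sum_{\xi\ne0}\big(\chi(S_\xi)-\chi(\Phi)\big).$$

Let $e$ be the multiplicity of $S_\xi$. The boundary map $H_3^{BM}(S\setminus S_\xi)\to H_2^{BM}(S_\xi)=\mathbb Z$ is an isomorphism, and it sends the class defined by the unit $x-\xi$ to $\pm e$. Hence the class of $x-\xi$ in $H^1(S_{\rm reg}\setminus S_\xi,\mathbb Z)$ is divisible by $e$. The étale cover given by an $e$-th root of $x-\xi$ therefore splits, so $x-\xi$ is an $e$-th power in $\mathbb C(S)$. The first assertion forces $e=1$. ∎

We need three known theorems.

- **(F1)** The kernel of a nonzero locally nilpotent derivation of $\mathbb C^{[3]}$ is $\mathbb C^{[2]}$ [M2].
- **(F2)** Every fibre component of an $\mathbb A^1$-fibration on a normal affine surface is a polynomial curve [M1, Chapter 3, §1.4].
- **(F3)** A smooth $\mathbb Z$-acyclic surface not isomorphic to $\mathbb A^2$ contains at most one closed curve isomorphic to $\mathbb A^1$. This is due to Zaidenberg, Gurjar–Miyanishi and Miyanishi–Tsunoda; see [Za] and [GP, §1].

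**Proposition 13.** *Let $S$ be a hypersurface in $\mathbb A^3_{x,z,t}$ such that $(S,x)$ is an acyclic pair. Suppose that $\mathcal O(S)\cong B/(w)$, where $B=\mathbb C^{[3]}$ and $w$ is $\mathbb G_a$-linear in $B$. Then $S\cong\mathbb A^2$.*

The two embeddings of $S$ in $\mathbb A^3$ need not be related.

*Proof.* Choose a nonzero locally nilpotent derivation $\delta$ of $B$ with $\delta^2w=0$. After dividing by an invariant, we may assume that $\delta$ is nonzero modulo every prime element. Write $\ker\delta=\mathbb C[P,Q]$ and $q=(P,Q):\operatorname{Spec}B\to\mathbb A^2$. Put $c=\delta w\in\mathbb C[P,Q]$.

**Step 1: every irreducible curve in the singular locus of $S$ is a polynomial curve.**

Suppose that $c=0$. Then $S$ has an action. It lifts to the normalization and defines an $\mathbb A^1$-fibration there, and every invariant curve lies in a fibre. The curves in the singular locus are invariant, so (F2) applies.

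Suppose that $c\ne0$. Put $\Gamma=\{c=0\}\subset\mathbb A^2$ and $D=S\cap q^{-1}(\Gamma)$. Since $B[1/c]=\mathbb C[P,Q,1/c][w]$, the map $q$ induces an isomorphism
$$S\setminus D\cong\mathbb A^2\setminus\Gamma.\tag{2}$$
So the singular locus lies in $D$, which is empty or of pure dimension one.

Let $c_0$ be an irreducible factor of $c$. By factorial closedness, $\Sigma=\operatorname{Spec}B/(c_0)$ is an integral surface. The derivation $\delta$ induces an action on $\Sigma$. Its invariants have transcendence degree one and contain both $w$ and $\mathbb C[P,Q]/(c_0)$. Moreover $w\ne0$ on $\Sigma$, since $w$ is prime in $B$ and not invariant. Thus $w|_\Sigma$ satisfies an equation over $\mathbb C[P,Q]/(c_0)$ with nonzero constant term. It follows that $q(D)$ is finite.

Through a point of $q(D)$, choose a line $\ell\not\subset\Gamma$. The surface $q^{-1}(\ell)$ is integral, again by factorial closedness, and its general fibre over $\ell$ is $\mathbb A^1$. Applying (F2) to its normalization shows that every component of $D$ is a polynomial curve.

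**Step 2: $S$ is smooth.**

The function $x$ has no zero on the singular locus, so it is constant on each polynomial curve there. By Step 1 and generic smoothness, the general fibre $\Phi$ is smooth.

Fix $\xi\ne0$. By Lemma 12, $S_\xi$ is a reduced curve in the $(z,t)$-plane. Choose a large closed ball $\mathbb B$ containing its singular points, with boundary transverse to $S_\xi$ and with $\chi(S_\xi\cap\mathbb B)=\chi(S_\xi)$. A nearby general fibre satisfies
$$\chi(\Phi\cap\mathbb B)=\chi(S_\xi)-\mu,$$
where $\mu$ is the sum of the Milnor numbers of $S_\xi$.

Each component of $\Phi\setminus\operatorname{int}\mathbb B$ is noncompact, by the maximum principle. Each has nonempty compact boundary, since $\Phi$ is connected. So each has Euler characteristic at most zero, and $\chi(\Phi)\le\chi(S_\xi)-\mu$. Lemma 12 gives $\mu=0$. Thus all fibres of $x$ are smooth, and so is $S$.

**Step 3: $S\cong\mathbb A^2$.**

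By Poincaré duality, $S$ is $\mathbb Z$-acyclic. Suppose that $S\not\cong\mathbb A^2$. By (F3), $\Lambda$ is the only affine line on $S$. In particular $S$ has no action, so $c\ne0$.

A birational morphism of smooth surfaces is an open immersion followed by blow-downs, so the irreducible curves it contracts are smooth. Apply this to $q|_S$. By Step 1, the components of $D$ are affine lines. If $D$ were empty, (2) and acyclicity would give $S\cong\mathbb A^2$. Hence $D=\Lambda$.

By (2) and the long exact sequences, $H_c^*(\Gamma)\cong H_c^*(\mathbb A^1)$. So $\Gamma$ is irreducible; let $c_0(P,Q)$ be its reduced equation. Both $c_0$ and $x$ generate the units of $S\setminus\Lambda$ modulo constants, and both are regular on $S$. So $c_0|_S$ is a scalar multiple of $x$.

Let $\Sigma=\operatorname{Spec}B/(c_0)$. Its complement in $\operatorname{Spec}B$ is $(\mathbb A^2\setminus\Gamma)\times\mathbb A^1$, so $H_c^*(\Sigma)\cong H_c^*(\mathbb A^2)$. Also
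$$\mathcal O(\Sigma)/(w)=\mathcal O(S)/(x)=\mathbb C^{[1]}.$$
Thus $(\Sigma,w)$ is a second acyclic pair.

By Step 1, $P|_\Sigma$ and $Q|_\Sigma$ are algebraic over $\mathbb C(w)$. By Lemma 12 they lie in $\mathbb C(w)$. They lie in $\mathbb C[w]$ because $w:\Sigma\to\mathbb A^1$ is surjective. So in $B$ we can write
$$P=u(w)+c_0P_1,\qquad Q=v(w)+c_0Q_1,\qquad\text{with } c_0(u,v)=0.$$
Substitute these into $c_0=c_0(P,Q)$, expand, and divide by $c_0$. This gives
$$1=P_1\,\frac{\partial c_0}{\partial P}(u,v)+Q_1\,\frac{\partial c_0}{\partial Q}(u,v)\quad\text{on }\Sigma.\tag{3}$$
The map $(u,v):\mathbb A^1\to\Gamma$ is nonconstant, hence surjective, and $w$ is surjective on $\Sigma$. So (3) shows that $\Gamma$ is smooth.

Hence $\Gamma\cong\mathbb A^1$, and $c_0$ is a coordinate by AMS. By (2), $S$ contains infinitely many affine lines, a contradiction. ∎

## 6. Proof of Theorem 3

Write $M=\operatorname{Spec}A$, and let $M^\circ\cong\mathbb G_m^m\times\mathbb A^2$ be the open set where $x_1\cdots x_m\ne0$.

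**Part (a).** We may assume that $f$ is nonconstant. Gupta [G2, Proposition 3.4(i)] proved, for arbitrary $F$ with $f\ne0$ and $k$ infinite, that if $A$ is generated by invariants of actions, then
$$f=a_0(Z)+a_1(Z)T$$
in suitable coordinates. This applies under (iv).

We claim that $\Gamma=\{f=0\}$ has $H_c^1(\Gamma,\mathbb Q_\ell)=0$, where $\ell\ne\operatorname{char}k$. For a nonempty $I\subseteq\{1,\dots,m\}$, put
$$D_I=\{F=0,\ X_i=0\text{ for }i\in I\}\subset\mathbb A^{m+2},\qquad D=\bigcup_iD_{\{i\}}.$$
Then $M\setminus M^\circ=D\times\mathbb A^1$. Since $H_c^{m+2}(M)=0$ and $H_c^{m+3}(M^\circ)=0$, we get $H_c^m(D)=0$.

Each $D_I$ is a hypersurface in $\mathbb A^{m-|I|+2}$. Artin vanishing on its smooth affine complement gives $H_c^j(D_I)=0$ for $j<m-|I|+1$. In the Mayer–Vietoris spectral sequence
$$E_1^{i,j}=\bigoplus_{|I|=i+1}H_c^j(D_I)\ \Longrightarrow\ H_c^{i+j}(D),$$
all terms with $i+j<m$ or $i\ge m$ therefore vanish. So $E_1^{m-1,1}=H_c^1(\Gamma)$ survives, and it is zero because $H_c^m(D)=0$.

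Let $\tilde\Gamma$ be the normalization and $b_x$ the number of branches at $x$. The exact sequence
$$0\to\bigoplus_x\mathbb Q_\ell^{\,b_x-1}\to H_c^1(\Gamma)\to H_c^1(\tilde\Gamma)\to0$$
shows that the components of $\Gamma$ are disjoint and have normalization $\mathbb A^1$.

If $a_1=0$ we are done. Otherwise write $f=e(Z)\,(b_0(Z)+b_1(Z)T)$ with $b_0,b_1$ coprime. The component $\{b_0+b_1T=0\}$ is isomorphic to $\mathbb A^1\setminus\{b_1=0\}$, so $b_1$ is constant. This component then meets every line $Z=\text{const}$, so $e$ is constant. Thus $f$ is a coordinate.

**Part (b).** Only (iv)⇒(v′) remains. By (a), we may assume that $f=Z$. Put $F_i=F|_{X_i=0}$. We first show that $F_1$ is a coordinate over $k[X_2]$ and that $F_2$ is a coordinate over $k[X_1]$.

All the data, including the isomorphism in (iv), are defined over an algebraically closed subfield $k_0$ that embeds in $\mathbb C$. The desired conclusion descends from $\mathbb C$ to $k_0$ by the Nullstellensatz. So assume that $k=\mathbb C$.

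Put $S_i=\{F_i=0\}\subset\mathbb A^3$. Then $M_i=\{x_i=0\}\subset M$ is $S_i\times\mathbb A^1$, and $M_0=M_1\cap M_2\cong\mathbb A^2$. Since $\partial H/\partial Z=-1$ on $M_0$, a point of $M_0$ has a polydisc neighbourhood $\Omega\subset M$ with coordinates $x_1,x_2,y,t$. For a subvariety $W\subseteq M$, consider extension by zero
$$H_c^*(\Omega\cap W,\mathbb Z)\to H_c^*(W,\mathbb Z).$$
For $W=M$, $M^\circ$ and $M_0$, the inclusion $\Omega\cap W\subset W$ is a homotopy equivalence of manifolds. So this map is an isomorphism, by Poincaré duality. The five lemma gives the same for $W=M_1\cup M_2$, and Mayer–Vietoris then gives it for $W=M_1$ and $W=M_2$. Therefore
$$H_c^*(S_i,\mathbb Z)\cong H_c^*(\mathbb A^2,\mathbb Z).$$

In particular $S_1$ is irreducible. Write $x=X_2$. Since $F_1\equiv Z\pmod x$, the polynomial $F_1$ is not a proper power. So $(S_1,x)$ is an acyclic pair. By (†), the ring
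$$C=\mathbb C[x,z,t,w]/(x^{r_2}w-F_1)$$
is $\mathbb C^{[3]}$, and $C/(w)=\mathcal O(S_1)$. Proposition 6 with $p=X_1$ shows that $w$ is $\mathbb G_a$-linear in $C$. By Proposition 13, $S_1\cong\mathbb A^2$.

By AMS, $x$ is a coordinate of $\mathcal O(S_1)$. So $F_1$ defines a line over every residue field of $\mathbb C[x]$, and by AMS it is a coordinate over each of them. A residual coordinate in two variables over a Noetherian domain containing $\mathbb Q$ is a coordinate [BD, Theorem 3.2]. Thus $F_1$ is a coordinate over $\mathbb C[X_2]$. The same argument applies to $F_2$.

Return to $k$. After a change of $Z,T$ over $k[X_2]$, we may assume that $F\equiv Z\pmod{X_1}$. Then $F_2$ is still a coordinate, say $F_2=\theta(Z)$ with $\theta$ a $k[X_1]$-automorphism of $k[X_1,Z,T]$. Modulo $X_1$, the automorphism $\theta$ fixes $Z$. Extend $\theta$ to $E[Z,T]$. Then $\theta^{-1}(F)\equiv Z$ both modulo $X_1$ and modulo $X_2$. This proves (v′).

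**Part (c).** For $m\ge2$ and any polynomial $a$, take $F=X_1+X_2T+a(Z)$. With $T'=T-(\alpha/X_2)Y$, the polynomial
$$-H=X_1+X_2T'+a(Z)$$
is a coordinate. The fibre of $M\to\mathbb A^m$ over the origin is $\operatorname{Spec}k[Y,Z,T]/(a(Z))$. It is not a plane when $\deg a\ne1$, so (iii) fails.

For $m\ge3$, put $\nu=X_3^{r_3}\cdots X_m^{r_m}$ and take $F=Z+\nu\,(X_1+X_2T+Z^2)$, so that $f=Z$. Make the successive changes of variables
$$T'=T-X_1^{r_1}X_2^{r_2-1}Y,\qquad X_1'=X_1+X_2T'+Z^2.$$
Then $-H=Z+\nu X_1'$ is a coordinate. The fibre of $M\to\mathbb A^m$ over $(0,0,1,\dots,1)$ is $\{Z+Z^2=0\}$, which is reducible. So (iii) fails. ∎
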